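\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\Cal}{\mathcal{C}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Qa}{\mathcal{Q}}
\newcommand{\Ua}{\mathcal{U}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Op}{Op}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Heaven spaces for smooth CR quaternionic manifolds with degenerate Levi forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
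\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize
We characterize, in any codimension, the smooth CR quaternionic manifolds which admit a heaven space, and we prove that this space is germ unique. We then show that it exists under a concavity condition of finite type, which allows the Levi form of the twistor space to drop to rank two on every twistor line.}
\end{quote}

\section*{Introduction}

Marchiafava, Ornea and Pantilie \cite[Corollary 5.4]{MOP} proved that a real-analytic CR quaternionic manifold $M$ embeds in a germ unique quaternionic manifold, its \emph{heaven space}. In the smooth category they showed \cite[Theorem 5.3]{MOP} that $M$ has a heaven space if and only if its twistor space $Z$ embeds in a complex manifold, globally and together with its conjugation. Such an embedding may fail to exist \cite{LeB}. In this paper we study what can replace real-analyticity.

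We show that a smooth $M$ always has, locally, a unique formal heaven space (Proposition \ref{prop:formal}). Its curvature is a formal power series attached to each point of $M$. A heaven space exists if and only if this series converges locally uniformly, and if and only if $Z$ is merely locally embeddable; it is then germ unique (Theorem \ref{thm:criterion}). No assumption is made here on the codimension or on the Levi form.

Our main result (Theorem \ref{thm:main}) is that the series converges whenever $M$ is \emph{concave of finite type} (Definition \ref{defn:concave}). For example, let $M$ have dimension $4k-1$ and let $H$ be its maximal quaternionic distribution. \emph{If $H$ is bracket generating, of any step, and its Levi forms are trace-free, then $M$ has a heaven space} (Corollary \ref{cor:hyp}). The first hypothesis cannot be dropped, and the second cannot be weakened to the requirement that each Levi form be zero or indefinite (Proposition \ref{prop:sharp}).

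Heaven spaces of real-analytic quaternionic contact manifolds were obtained in \cite{Bi}, \cite{Du}. Santi \cite{San} characterized the smooth structures of hypersurface type which are locally induced from $\Hq P^k$. The closest general result known to us is Catlin's embedding theorem \cite{Ca}, which applies to $Z$ if this is of hypersurface type and its Levi form has three eigenvalues of each sign. Under our hypothesis, each fibre of $Z$ may contain points where the Levi form has one positive eigenvalue, one negative eigenvalue, and all the others zero (Example \ref{exm:concave}(3)).

The trace condition is modelled on the essential pseudoconcavity of Hill and Nacinovich \cite{HN}. For CR manifolds which are already embedded, conditions of this kind give holomorphic extension of CR functions \cite{AHNP}, \cite{NP}. The passage from such extension to global embeddings, which we use in Theorem \ref{thm:criterion}, also appears in \cite{NP}. To prove convergence, we first obtain Gevrey bounds by Kohn's bracket argument \cite{Ko}. We then estimate the series on a family of convex bodies, deformed in the directions of the successive brackets. This step was suggested by Catlin's weights \cite{CaP} and by Tumanov's successive extensions \cite{Tu}.

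Concavity of finite type is sufficient but not necessary. For points of infinite type and for non-simple characteristic pairs we prove only the criterion of Theorem \ref{thm:criterion}.

\section{Formal heaven spaces}

All data are smooth, and \emph{flat} means vanishing to infinite order. We use the terminology of \cite{MOP}. Thus $E$ is a quaternionic vector bundle of rank $4k$ over a manifold $M$ of dimension $n=4k-l$, and $Z$ is its sphere bundle of admissible complex structures. The morphism $\iota:TM\to E$ is injective and $\iota(TM)+J\iota(TM)=E$ for each $J\in Z$. Let $E^J$ be the $-\ii$ eigenspace of $J$ and let $T^J\!M=\iota^{-1}(E^J)$. The horizontal lifts of the spaces $T^J\!M$, for a given compatible connection, span together with the vertical $(0,1)$-vectors an almost CR structure $\Cal$ on $Z$. The manifold $M$ is \emph{CR quaternionic} if $\Cal$ is integrable, which we assume throughout.

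A \emph{heaven space} of $M$ is a quaternionic manifold $N\supseteq M$ (anti-self-dual, if $k=1$) with $TN|_M=E$, whose twistor space induces $\Cal$. If one exists, $M$ is called \emph{realizable}.

The spaces $T^J_xM$ form a holomorphic bundle $\Ua_x$ over $Z_x$, and $H^0(\Ua_x^*)=(T_x^{\C}M)^*$ \cite[Section 3]{MOP}. In particular, they span $T_x^{\C}M$. We write $\E=(\Hq^k)^{\C}=\C^2\otimes S$, where $S=\C^{2k}$, so that $\E^J=\pi\otimes S$ for $J=[\pi]\in\C P^1$.

\begin{defn}
A \emph{formal heaven space} of $M$ is an almost quaternionic manifold $N\supseteq M$ with $TN|_M=E$, endowed with a compatible connection whose twistor almost complex structure induces $\Cal$ and has Nijenhuis tensor flat along $Z$.
\end{defn}

\begin{prop}\label{prop:formal}
Locally, formal heaven spaces exist. Any two are related by a diffeomorphism which is the identity on $M$ and on $E$, and is quaternionic to infinite order along $M$.
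\end{prop}
\begin{proof}
Trivialize $E$ and let $N=M\times\R^l$, with coordinates $y$ on $\R^l$. An almost quaternionic structure with an admissible frame, and a connection on its sphere bundle, are described by a field of linear maps $\ell:\Hq^k\to TN\oplus\mathfrak{sp}(1)$ with invertible first component. Regard $\mathfrak{sp}(1)$ as a space of holomorphic vector fields on $\C P^1$. Then $\ell$ maps the bundle $\Fa=2k\ol(-1)$ with fibres $\E^J$ onto a subbundle $\mathcal D$ of $\mathcal T=T^{\C}N\oplus T^{1,0}\C P^1$. The twistor almost complex structure is $\mathcal D\oplus T^{0,1}\C P^1$. Its Nijenhuis tensor is the fibrewise holomorphic map $\Omega:\Lambda^2\Fa\to\Qa=\mathcal T/\mathcal D$ given by the bracket. On each fibre, $H^1(\Qa)=0$ and $H^0(\Qa)=H^0(\mathcal T)$.

The forms $\dif y^a$ define pointwise independent sections of $\Fa^*$ over $Z$, with common kernel $\Ua$. Let $\mathcal P_r$ be the space of homogeneous polynomials of degree $r$ in $y$. The Koszul complex $\mathcal P_r\otimes\Lambda^p\Fa^*\otimes\Qa$, with differential $\partial=\sum\dif y^a\wedge\partial/\partial y^a$, is exact for $r\geq1$. For $r=0$ its coboundaries are the forms which vanish on $\Ua$.

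Start with any $\ell$ inducing the given data on $M$. Suppose that $\Omega=O(|y|^r)$, with leading term $\Omega_r$. If $r=0$, then $\Omega_r$ vanishes on $\Ua$ because $\Cal$ is integrable. If $r\geq1$, the Jacobi identity gives $\partial\Omega_r=0$. So $\Omega_r$ is a section of the last bundle in the exact sequence
\[
0\to\mathcal P_{r+2}\otimes\Qa\to\mathcal P_{r+1}\otimes\Fa^*\otimes\Qa\to\operatorname{im}\partial\to0 .
\]
All three bundles have $H^1=0$ on each fibre. Hence $\Omega_r=\partial\varphi$ with $\varphi$ fibrewise holomorphic and smooth over $M$; by averaging, we may take $\varphi$ real. The map $\E^*\otimes H^0(\mathcal T)\to H^0(\Fa^*\otimes\mathcal T)$ is onto and $H^1(\Fa^*\otimes\Fa)=0$, so $\varphi$ comes from a variation of $\ell$ of order $r+1$. Subtracting it gives $\Omega=O(|y|^{r+1})$. Borel's lemma completes the proof of existence.

For uniqueness, describe the two spaces by maps $\ell$ whose first components agree along $M$. Suppose that the bundles $\mathcal D$ agree modulo $O(|y|^r)$, and let $\varphi$ be the leading term of their difference. If $r=0$, then $\varphi$ has values in $T^{1,0}\C P^1$ and vanishes on $\Ua$. If $r\geq1$, then $\partial\varphi=0$. Thus $\varphi=\partial\psi$ for a unique, hence real, $\psi\in\mathcal P_{r+1}\otimes H^0(\mathcal T)$, which is vertical if $r=0$. The flow of this projectable vector field removes $\varphi$. We conclude by induction and Borel's lemma.
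\end{proof}

\section{The curvature series and a criterion of realizability}

Consider the grading $\mathfrak g=\mathfrak{sl}(k+1,\Hq)=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ with $\mathfrak g_{-1}=\Hq^k$, and let $\mathfrak p=\mathfrak g_0\oplus\mathfrak g_1$. We recall the following from \cite[Section 4.1]{CS} (see also \cite{Sal}). An almost quaternionic manifold has a canonical normal Cartan connection $\omega$, with values in $\mathfrak g$. In any gauge, its $\mathfrak g_{-1}$-component $\theta$ is an admissible coframe and its $\mathfrak g_0$-component is a compatible connection. The curvature function $K$ is defined by
\begin{equation}\label{e:structure}
\dif\omega(X,Y)+[\omega X,\omega Y]=K(\theta X,\theta Y).
\end{equation}
The $\mathfrak g_{-1}$-component of $K$ is the intrinsic torsion. If this vanishes, normality and the Bianchi identity imply, by linear algebra, that the $\mathfrak g_0$-component has values in $\mathfrak{sl}(k,\Hq)$, apart from the self-dual Weyl tensor if $k=1$.

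Let $\Lambda^{1,1}$ be the space of two-forms on $\Hq^k$ of type $(1,1)$ for every admissible $J$.

\begin{lem}\label{lem:11}
On a formal heaven space, $K$ has values in $\Lambda^{1,1}\otimes\mathfrak p$ up to terms flat over $M$, and the $\mathfrak g_0$-component of $\omega$ induces $\Cal$.
\end{lem}
\begin{proof}
We work modulo flat terms. The horizontal part of the Nijenhuis tensor is the component of the torsion in $S^3\C^2\otimes\Lambda^2S^*\otimes S$. The other components can be removed by changing the $\mathfrak{gl}(k,\Hq)$-part of the connection, since $\mathfrak{gl}(k,\Hq)$ has zero prolongation and the dimensions agree. So we may assume that the connection is torsion-free. All such connections define the same twistor structure, whose Nijenhuis tensor for $k=1$ is the self-dual Weyl tensor.

Therefore the curvature form $\mathcal K=K(\theta,\theta)$ has values in $\mathfrak{sl}(k,\Hq)\oplus\mathfrak g_1$. It thus annihilates every $e$ in the first summand of the standard module $(\C^2)^*\oplus S$, and the Bianchi identity gives $\mathcal K\wedge\theta e=0$. For any $J$ we can choose $e$ so that the components of $\theta e$ are a basis of $(1,0)$-forms. Hence $\mathcal K$ has no $(0,2)$-part for any $J$.
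\end{proof}

Choose a section of the Cartan bundle over a coordinate neighbourhood $U\subseteq M$. Map $(x,v)\in U\times\Hq^k$, for small $v$, to the image of its value at $x$ under the time one flow of $\omega^{-1}(v)$. Pull back $\omega$, $\theta$, $K$, and denote by the same letters their Taylor series in $v$. These are formal series $f=\sum f_j(x,v)$, where $f_j$ is smooth in $x$ and is a homogeneous polynomial of degree $j$ in $v\in\E$. We call $K$ a \emph{curvature series} of $M$.

Write $\omega=\omega'\dif x+\omega''\dif v$, and similarly for $\theta$. Then $\theta'_0=\iota$ and $\omega''_0=\mathrm{Id}$. The value of $\omega$ on the Euler field is $v$, so \eqref{e:structure} gives, for $j\geq1$,
\begin{equation}\label{e:radial}
j\,\omega'_j=\bigl(K(v,\theta')-[v,\omega']\bigr)_j,\qquad
(j+1)\,\omega''_j=\bigl(K(v,\theta'')-[v,\omega'']\bigr)_j .
\end{equation}
As $(\Lambda^{1,1})^{\C}=S^2S^*$, we may regard $K$ as having values in $\W=\mathrm{Hom}(S,\W_0)$, where $\W_0=S^*\otimes\mathfrak p^{\C}$. Let
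\[
\mathbb A=\{L\in\mathrm{Hom}(\E,\W)\mid L(\pi\otimes z)z'=L(\pi\otimes z')z\ \text{ for all }\pi,z,z'\}.
\]
There are a series $L$ with values in $\mathbb A$, and a constant bilinear map $*$, such that
\begin{equation}\label{e:bianchi}
\dif_xK=L\theta'+\omega'*K,\qquad \dif_vK=L\theta''+\omega''*K .
\end{equation}
Indeed, the derivative of $K$ along $\omega^{-1}(\mathfrak p)$ is linear in $K$, by equivariance. By the Bianchi identity, so is the alternation of its derivative along $\omega^{-1}(\mathfrak g_{-1})$. Subtracting a linear function of $K$ from the latter derivative, we obtain $L$ with zero alternation. Evaluation on $(\pi\otimes z,\pi\otimes z',\pi'\otimes z'')$ shows that $L\in\mathbb A$.

\begin{thm}\label{thm:criterion}
For any smooth CR quaternionic manifold $M$ the following are equivalent:

{\rm (i)} $M$ is realizable.

{\rm (ii)} Each point of $Z$ has a neighbourhood which embeds in $\C^{2k+1}$ as a generic CR submanifold.

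{\rm (iii)} Near each point of $M$, some (equivalently, any) curvature series satisfies $|K_j(x,v)|\leq C^j|v|^j$ for a constant $C$ and all $j\geq1$.

Moreover, the heaven space is germ unique.
\end{thm}
\begin{proof}
Assume (i). Then (ii) is clear. By the twistor correspondence a quaternionic manifold is real-analytic, and so is its Cartan connection. Hence the series $\omega$ and $K$ converge, locally uniformly in $x$, to the actual pull-backs. By Proposition \ref{prop:formal}, every curvature series arises in this way. This gives (iii).

Assume (iii) for one series. The equations \eqref{e:radial} are linear differential equations along the rays. So $\omega$ and its $x$-derivatives up to any given order converge on each ball on which those of $K$ do. Choose such a ball for $K$, small enough that $\theta''$ is invertible on it. Then \eqref{e:bianchi} gives the convergence of $L$, and of one more $x$-derivative of $K$. By induction the sums are smooth, and they satisfy \eqref{e:structure}.

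Shrink $U$, choose $V\subseteq\Hq^k$ complementary to each $\iota(T_xM)$, and restrict $\omega$ to a neighbourhood $N$ of $U\times0$ in $U\times V$. There $\theta$ is a coframe and the curvature lies in $\Lambda^{1,1}\otimes\mathfrak p$. Thus $N$ is quaternionic, and it is a heaven space of $U$ by Lemma \ref{lem:11}.

By the first paragraph, every heaven space is locally isomorphic to this $N$. An isomorphism which is the identity on $M$ and $E$ is germ unique, because its holomorphic twistor lift is prescribed on the generic submanifold $Z$. This proves uniqueness. It also shows that the local heaven spaces glue, after shrinking (as in \cite{AF}), which proves (i).

Finally, assume (ii). We show that a CR function near $J\in Z_x$ extends holomorphically to a full neighbourhood of $J$. Let $D=\{|\zeta|\leq1\}$ be a small disc in $Z_x$ centred at $J$. The analytic discs of class $C^{1,1/2}$ attached to $Z$ near $D$ form a Banach manifold. Its tangent space at $D$ consists of the holomorphic fields along $D$ which are tangent to $Z$ over $\partial D$ \cite[Chapter VI]{BER}. The normal bundle of $Z_x$ is $T_x^{\C}M/\Ua_x$, and $TZ$ projects onto the image of $T_xM$.

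Let $Y$ be a holomorphic section of $\Ua_x$ near $D$ and let $p\geq1$. Write $\zeta^{-p}Y=Y_-+Y_+$, where $Y_-$ is the polar part. The holomorphic map $Y_+(\zeta)-\overline{Y_-(1/\bar\zeta)}$ is real modulo $\Ua_x$ on $\partial D$, and its value at $0$ is the $p$-th Taylor coefficient of $Y$. These coefficients span the normal space at $J$. Holomorphic fields tangent to $D$ are also allowed, so evaluation at the centre is a submersion. The centres of the attached discs therefore fill a neighbourhood of $J$. The Baouendi--Treves approximation theorem \cite[Chapter II]{BER} and the maximum principle give the extension.

Consequently, the transition maps between local embeddings extend uniquely to holomorphic maps, and the antipodal map extends uniquely to an antiholomorphic one. By gluing, $Z$ is realizable together with its conjugation, and \cite[Theorem 5.3]{MOP} gives (i).
\end{proof}

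\section{Concavity of finite type}

A nonzero real covector $\xi\in T_x^*M$ defines a section of $\Ua_x^*$. If this vanishes at $J$, we call $(J,\xi)$ a \emph{characteristic pair}; these are the characteristic covectors of $(Z,\Cal)$. The pair is \emph{simple} if the zero is simple. Zeros occur in antipodal pairs. So all pairs are simple if $\Ua_x^*$ has no summand of degree at least four, and in particular if $l\leq2$ (see \cite[Section 3]{MOP}).

Near a simple pair, choose a fibre coordinate $\zeta$ on $Z$ and a frame $X_0,\ldots,X_{2k-l-1}$ of $\Ua$, holomorphic in $\zeta$, such that $\xi(X_0)$ has a simple zero $\zeta(x,\xi)$. Put
\[
p_j(x,\xi)=\xi\bigl(X_j(x,\zeta(x,\xi))\bigr)\qquad(j\geq1).
\]
These functions generate an ideal $\mathcal I$ of smooth functions on a conic open set of $T^*M$. Other choices change $\zeta(x,\xi)$ by an element of $\mathcal I$, and so give the same ideal. As $T^J\!M\cap\overline{T^J\!M}=0$, the real and imaginary parts of the $p_j$ have independent differentials along their zero set $\Sigma$.

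We use the Poisson bracket $\{f,g\}=\partial_\xi f\,\partial_xg-\partial_xf\,\partial_\xi g$, and call $\ii\{\bar f,f\}|_\Sigma$, for $f\in\mathcal I$, the \emph{reduced Levi form}. Adding to $p_j$ a multiple of the symbol of $\partial_\zeta$ gives a combination of symbols of sections of $\Cal$. On the characteristic set of $Z$ this does not change the brackets, and the resulting functions commute there with the symbols of $\partial_\zeta$ and $\partial_{\bar\zeta}$. The fibre direction is isotropic for the Levi form of $Z$, and pairs with $X_0$ to give $\partial_\zeta\xi(X_0)\neq0$. Hence the Levi form of $Z$ is the sum of the reduced Levi form and a form of signature $(1,1)$.

\begin{defn}\label{defn:concave}
$M$ is \emph{concave of finite type} if every characteristic pair $(J,\xi)$ is simple and there are, near it, finitely many $f_a\in\mathcal I$ and real functions $q_0,\ldots,q_b$, all homogeneous of degree one, such that:

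(a) $\sum_a\ii\{\bar f_a,f_a\}\leq0$ on $\Sigma$;

(b) $q_0\in\re\mathcal I$, each $q_{i+1}$ is the real or the imaginary part of some $\{f_a,q_i\}$, and $q_b(\xi)\neq0$.
\end{defn}

\begin{exm}\label{exm:concave}
1) Suppose that all pairs are simple and each Levi form of $Z$ has at least two eigenvalues of each sign. Then we may take a single $f$ with $\ii\{\bar f,f\}<0$, and $b=1$.

2) Let $l=1$ and let $H$ be the maximal quaternionic subbundle of $TM$. The characteristic pairs are $(J,\xi_J)$, where $\xi_J$ annihilates $TM\cap J(TM)$. For $j\geq1$ we can take the $X_j$ to be a frame of $H^J$. Then $\Sigma$ is open in the annihilator of $H$ and, up to a constant factor, the reduced Levi form is
\[
\mathcal L_J(X)=\xi_J([X,JX])\qquad(X\in H).
\]
Suppose that $H$ is bracket generating and that each $\mathcal L_J$ is trace-free for a Hermitian metric on $(H,J)$ depending smoothly on $J\in Z$. Let the $f_a$ be the values of $\xi$ on an orthonormal frame of $H^{\zeta(x,\xi)}$. Then (a) holds. The ideal generated by all $\re f_a$, $\im f_a$ and their iterated brackets contains the symbols of the sections of $H$, and is stable under brackets with them. It therefore has no zero with $\xi\neq0$, and (b) holds.

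3) Let $M\subseteq\Hq^k$ be given by $\re w_k=\varphi(w_1,\ldots,w_{k-1})$. Then $\mathcal L_J$ is given by $\dif\dif^c_J\varphi$, and the higher brackets by its derivatives. So (2) applies if $\varphi$ is harmonic on a domain and is not $J$-pluriharmonic for any $J$.

Take $k=2$, $w_1=x_0+\mathbf x$, and $\varphi=x_3\arctan(x_2/x_1)$ on $x_1>0$. The Hessian of $\varphi$ is trace-free of rank two, with kernel spanned by $1$ and $\mathbf x$. Hence $\mathcal L_J=0$ exactly for $J=\pm\mathbf x/|\mathbf x|$. Thus $M$ is concave of finite type, although every fibre of $Z$ contains points where the Levi form has rank two. Concavity of finite type persists if we add to $\varphi$ any smooth function of further quaternionic variables. Products of these hypersurfaces give examples in every codimension.
\end{exm}

\section{The tangential Bianchi operator}

In this section and the next, $M$ is concave of finite type and we work near the origin of a coordinate system. We write $U_r=\{|x|<r\}$.

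Let $S_J=\{z\mid\pi\otimes z\in\iota(T_x^{\C}M)\}$. These spaces span $S$, because the $T_x^JM$ span $T_x^{\C}M$ and $\E=\E^J+\iota(T_x^{\C}M)$. Suppose that $L\in\mathbb A$ and $L\iota=0$. For $z\in S_J$ the map $L(\cdot)z$ vanishes on $\E^J$ and on $\iota(T_x^{\C}M)$, so $L=0$. Thus \emph{$L\mapsto L\iota$ is injective on $\mathbb A$}.

For a linear map $\vartheta:\C^n\to\E$ near $\iota_0$, let $\Pi(\vartheta)$ be the orthogonal projection of $\mathrm{Hom}(\C^n,\W)$ with kernel $\mathbb A\vartheta$. It is smooth in $\vartheta$. The operator $w\mapsto\Pi(\vartheta)\dif w$ has symbol $\mathsf D(\xi,\vartheta)\psi=\Pi(\vartheta)(\xi\otimes\psi)$.

\begin{lem}\label{lem:branches}
For $x$ near $0$ and $\vartheta$ near $\iota_0$ there are finitely many systems $(\beta,p_j,f_a,q_i)$, called \emph{branches}, with the following properties. Each is defined for $\xi$ in a narrow open cone.

{\rm (i)} $\beta(\xi,\vartheta):\W\to\W_0$ has degree zero and is supported in a closed subcone. The $p_j(\xi,\vartheta)$ are scalar of degree one. For some smooth matrices $e_j$, $e$, $e_\beta$ of degree zero,
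\begin{equation}\label{e:branches}
p_j\beta=e_j\mathsf D,\qquad \mathrm{Id}_{\W}=e\,\mathsf D+\sum_\beta e_\beta\,\beta .
\end{equation}

{\rm (ii)} The $p_j(\xi,\iota_x)$ generate the ideal $\mathcal I$ of a characteristic pair, the $f_a$ and $q_i$ are as in Definition \ref{defn:concave}, and $q_b$ has no zeros. Moreover, with smooth homogeneous coefficients,
\begin{equation}\label{e:sign}
-\ii\sum_a\{\bar f_a,f_a\}=a_0+\re\sum_ja_jp_j,\qquad a_0\geq0 .
\end{equation}
\end{lem}
\begin{proof}
Fix $\xi_0\neq0$ at the origin. Near each of its zeros choose a frame $X_j(\zeta,\vartheta)$ of $\vartheta^{-1}(\E^\zeta)$ as in Section 3, and write $\vartheta X_j=\pi\otimes z_j$. Evaluating at the zero of $\xi(X_0)$, put $p_j=\xi(X_j)$ and $\beta\psi=\psi(z_0)$. The map $T\mapsto T(X_j)z_0-T(X_0)z_j$ annihilates $\mathbb A\vartheta$ and sends $\xi\otimes\psi$ to $p_j\beta\psi$. This gives the first identity.

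Suppose that $\mathsf D(\xi_0,\iota_0)\psi=0$. Then the section of $\Ua_0^*\otimes\ol(-1)\otimes\W_0$ defined by $\psi$ is the product of $\xi_0$ and a meromorphic section of $\ol(-1)\otimes\W_0$. Near a zero of $\xi_0$, the latter section is $\psi(z_0)/\xi_0(X_0)$. If all the $\beta\psi$ vanish, it is holomorphic and hence zero. Then $\psi$ vanishes on each $S_J$, so $\psi=0$.

Thus $\mathsf D$ and the maps $\beta$ are jointly injective near $(\xi_0,\iota_0)$. Local left inverses and a partition of unity in $\xi/|\xi|$ give the second identity. Finally, \eqref{e:sign} follows from (a), since the $\re p_j$ and $\im p_j$ are independent defining functions of $\Sigma$.
\end{proof}

Rescale the coordinates so that all this holds near $\overline U_4$. Fix $c>0$ such that $|L\iota_x|\geq c|L|$ there, for $L\in\mathbb A$ and Hilbert--Schmidt norms. Write $f_a=\sum f_{aj}(x,\xi)p_j$; this formula defines $f_a$ for all $\vartheta$. Cut off the $q_i$ outside the support of $\beta$ and extend them as even functions of $\xi$.

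To quantize, we cut off all symbols near $\xi=0$, near the boundaries of their cones, and near $\partial U_4$. We do this so that the symbols remain homogeneous for $|\xi|\geq c/4$ and the relations of a branch hold near the support of its $\beta$. We also require that the second identity in \eqref{e:branches} hold for $|x|\leq3$ and $|\xi|\geq c/4$.

We write $\Op(a)=a(x,hD)$, where $0<h\leq1$ and $D=-\ii\partial_x$. We use the composition formula, $L^2$ boundedness and the sharp G\aa rding inequality \cite{Zw}. Fix an integer $N_0$, depending only on $n$, which exceeds the number of derivatives needed in all their uses below. Unmarked norms are $L^2$ norms.

\begin{lem}\label{lem:basic}
Let $\vartheta=\vartheta(x)$ satisfy $\|\vartheta-\iota\|_{C^{N_0}}\leq\epsilon$, with $\epsilon$ small. For $w\in C_0^\infty(U_3,\W)$ put $u=\Op(\beta)w$, $P_j=\Op(p_j)$ and $F_a=\Op(f_a)$. Then
\[
\|P_ju\|^2+\|F_au\|^2+\|F_a^*u\|^2\leq C\bigl(\|h\Pi(\vartheta)\dif w\|^2+h^2\|w\|^2+h\epsilon(\|w\|^2+\|hDw\|^2)\bigr).
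\]
\end{lem}
\begin{proof}
The first two terms are bounded by \eqref{e:branches}. For the third, use
\[
\sum\|F_a^*u\|^2=\sum\|F_au\|^2-\sum\langle[F_a^*,F_a]u,u\rangle .
\]
Near the support of $\beta$, the principal symbol of $h^{-1}\sum[F_a^*,F_a]$ is $a_0+\re\sum a_jp_j(\xi,\vartheta)$, up to a first order symbol of size $O(\epsilon)$. Apply the sharp G\aa rding inequality to $a_0$.
\end{proof}

\begin{prop}\label{prop:gevrey}
There are $s_0\geq1$ and $C$ such that $|K_j(x,v)|\leq(Cj^{s_0}|v|)^j$ for $|x|\leq1$ and $j\geq1$.
\end{prop}
\begin{proof}
Take $h=1$ and $\vartheta=\iota$. Write $\|\cdot\|_\nu$ for Sobolev norms and $\mathcal E(w)=\|\Pi\dif w\|+\|w\|$. By Lemma \ref{lem:basic}, $\|\Op(q_0)u\|_{-1/2}\leq C\mathcal E(w)$, and $\|Ru\|\leq C\mathcal E(w)$ for $R=\Op(\re f_a)$ or $\Op(\im f_a)$. For $Q=\Op(q_i)$ and $0<\nu\leq1$ we have Kohn's inequality
\[
\|[R,Q]u\|_{\nu/2-1}\leq C(\|Qu\|_{\nu-1}+\|Ru\|+\|u\|).
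\]
To see this, write the square of the left side as $\langle[R,Q]u,Tu\rangle$ with $T$ of order $\nu-1$, and integrate by parts. Since $q_b$ is elliptic on the support of $\beta$, \eqref{e:branches} gives $\|w\|_\epsilon\leq C\mathcal E(w)$ for some $\epsilon>0$. Commuting with $(1+D^2)^{\nu/2}$, we obtain for every $\nu$
\begin{equation}\label{e:subell}
\|w\|_{\nu+\epsilon}\leq C_\nu(\|\Pi\dif w\|_\nu+\|w\|_\nu),\qquad w\in C_0^\infty(U_2,\W).
\end{equation}

Fix an integer $p>n/2$ and let $V_j=U_{1+1/(j+1)}$. Let $A_j$ be the supremum over $|v|\leq1$ of $1+\|K_j\|_p+\|L_{j-1}\|_p+\|\omega_{j+1}\|_p$, with norms taken on $V_j$ and $L_{-1}=0$. For $j\geq2$ put
\[
B=\max\{A_iA_{i'}\mid i,i'<j,\ i+i'\leq j\}.
\]
On $V_{j-1}$, the equations \eqref{e:bianchi} in degree $j-1$ give $\|L_{j-1}\|_{p-1}\leq CB$ and $\|\dif_vK_j-L_{j-1}\|_p\leq CB$. Hence $\|K_j\|_{p-1}\leq CB$. The first equation in degree $j$ gives
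\[
\|\Pi(\dif_xK_j-\dif_vK_j\,\theta'_1-\omega'_0*K_j)\|_p\leq CB .
\]
By Cauchy's inequality, $\dif_v$ costs a factor $Cj$ in these suprema. Apply \eqref{e:subell} a bounded number of times, with nested cut-off functions between $V_j$ and $V_{j-1}$. This gives $\|K_j\|_p\leq Cj^CB$ on $V_j$, and then $A_j\leq Cj^CB$ by \eqref{e:radial}. Induction now yields $A_j\leq A^{2j-1}(j!)^{s_0}$ for $j\geq1$, if $A$ and $s_0$ are large.
\end{proof}

\section{Doubling the radius of convergence}

Let $s=s_0+1$. For $0<\kappa\leq1$ and $r\leq1$ put $\mu_j=\prod_{i=1}^j(1+\kappa i)^s$ and
\[
\rho(r)=\sup\{t\leq1\mid |K_j(x,v)|\leq\mu_j\ \text{ for } j\geq1,\ |x|\leq r,\ |v|\leq t\}.
\]
By Proposition \ref{prop:gevrey}, $\rho(r)>0$. We need a lower bound independent of $\kappa$.

\begin{prop}\label{prop:doubling}
There is $N_*$, independent of $\kappa$, such that for $1/2\leq r\leq1$ and $0<\delta\leq1/4$,
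\[
\rho(r-\delta)\geq\min\{2\rho(r),\delta^{N_*}/2\}.
\]
\end{prop}
\begin{proof}
Put $t_0=\min\{4\rho(r),\delta^{N_*}\}$. We write $C$ for constants independent of $\kappa,r,\delta,N_*$, and $\Lambda$ for quantities of the form $C\delta^{-C}$. The product of $\Lambda$ with any fixed positive power of $t_0$ is as small as we wish if $N_*$ is large. We use this finitely many times.

\smallskip
\emph{Step 1. A family of convex bodies.}
Let $\mathbb S$ be the unit sphere of $\E^*$. For $\eta\in\E^*$ write $\eta\iota_x=\alpha+\ii\xi$ with $\alpha,\xi$ real. On $\mathbb S$ put
\[
\Delta=|\alpha|+(c-|\xi|)_+ .
\]
The gradient $\nabla g\in\E$ of a real function of $\eta$ is defined by $\dif g(\dot\eta)=\re\dot\eta(\nabla g)$. If $g(z\eta)=|z|g(\eta)$ for all $z\in\C$, then $\eta(\nabla g)=g$.

We associate such a function to each $q=q_i$ of each branch. If $Q=\sum(\alpha_j+\ii\xi_j)^2$ is nonzero, there is a unit complex number $z$ with $z^2Q<0$, unique up to sign. Let $g(x,\eta)$ be $q(x,\im(z\eta\iota_x))$, with $q$ homogeneous, multiplied by a function of $|Q|/|\eta|^2$ which vanishes near $0$ and equals $1$ on $[c^2/8,\infty)$. This is well defined because $q$ is even. For $\eta\in\mathbb S$ with $|\xi|\geq c/2$ and $\alpha$ small, $g=q(x,\xi)+O(|\alpha|^2)$. Hence the real vector $Y(x,\eta)=\partial_\xi q(x,\xi)$, computed from the cut-off symbol, satisfies on $\mathbb S$
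\begin{equation}\label{e:g}
\nabla g+\ii\,\iota Y=O(\Delta),\qquad g-\xi(Y)=O(\Delta),\qquad \dif\bigl(g-\xi(Y)\bigr)=O(\Delta).
\end{equation}

Let $\gamma=1/(2s_0)$, $\epsilon_0=t_0^{\gamma/4}$ and $\epsilon_{i+1}=\epsilon_i^{1/8}$. Introduce one angle $\sigma_i$ for each $q_i$ of each branch; these angles parametrize a torus $\mathbb T$. Summing over all of them, put
\[
\Phi=|\eta|+c_1\sum\bigl(g_i\sin\sigma_i+\epsilon_i|\eta|\cos\sigma_i\bigr),
\]
where $c_1>0$ is a small fixed constant. For fixed $x$ and angles, $\nabla\Phi$ maps $\mathbb S$ diffeomorphically onto the boundary of a convex circled body, lying between the balls of radii $1/2$ and $2$. The complex tangent space at $\nabla\Phi(\eta)$ is $\ker\eta$, and $1/2\leq\Phi\leq2$ on $\mathbb S$.

Choose $\lambda(x)\in[1/16,1]$, equal to $1$ on $U_{r-\delta}$ and to $1/16$ outside $U_{r-\delta/2}$, with derivatives $O(\Lambda)$. For $0<t\leq t_0$ put $v_t=t\lambda\nabla\Phi$ on $\mathcal X=\overline U_r\times\mathbb S\times\mathbb T$. Homogeneous polynomials in $v$ of different degrees become orthogonal in $L^2(\mathcal X)$ after composition with $v_t$.

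\smallskip
\emph{Step 2. Reduction to an $L^2$ bound.}
For a series $f$ put
\[
|f|_p=\sum_j(1+j)^p\mu_j^{-1}\sup_{\mathcal X}|f_j\circ v_t| .
\]
These norms are submultiplicative, since $\mu_i\mu_j\leq\mu_{i+j}$. Let $N=2s+1$. Let $A$ exceed by one all the numbers $\sup_{U_1}|\partial_v^IK(x,0)|$ with $|I|\leq N_0+2$. Consider the condition
\begin{equation}\label{e:boot}
|\partial_v^IK|_N\leq A\qquad(|I|\leq N_0+2).
\end{equation}
By Proposition \ref{prop:gevrey}, the left sides are finite and continuous in $t$, and \eqref{e:boot} holds for very small $t$. It implies that, for $f=K,L,\omega$,
\begin{equation}\label{e:coeff}
|\partial_{x,v}^If|_N\leq C\quad(|I|\leq N_0+1),\qquad |\partial_x^I(f-f_0)|_N\leq Ct\quad(|I|\leq N_0).
\end{equation}
Indeed, $|v|_N\leq Ct$ is small, so \eqref{e:radial} bounds the derivatives of $\omega$ in terms of those of $K$ and shows that $\theta''$ has a bounded inverse. Then \eqref{e:bianchi} bounds $L$ and $\dif_xK$, with one derivative fewer. Induction on the number of $x$-derivatives gives the first estimate. Euler's identity gives the second.

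For a large fixed $N_1$ put
\[
[f]_j=(1+j)^{N_1}\mu_j^{-1}\|f_j\circ v_t\|,\qquad
\|f\|_*=\sup_{m\geq0}\Bigl(\sum_{|j-m|\leq\sqrt m}[f]_j^2\Bigr)^{1/2}.
\]
It suffices to show that \eqref{e:boot} implies
\begin{equation}\label{e:claim}
\|K-K_0\|_*\leq1 .
\end{equation}
To see this, note that $K_j\circ v_t$ has $C^1$ norm at most $C\mu_j$, by \eqref{e:coeff}. Interpolation with \eqref{e:claim} gives $\sup|K_j\circ v_t|\leq C\mu_jj^{-aN_1}$, where $a=2/(2+\dim\mathcal X)$. Each $v$-derivative costs a factor $Cj/t$, by Cauchy's inequality on the convex body. So, for $N_1$ large, the terms $K_j$ with $j>t^{-\gamma}$ contribute $O(t^\gamma)$ to \eqref{e:boot}. For $1\leq j\leq t^{-\gamma}$, Proposition \ref{prop:gevrey} gives
\begin{equation}\label{e:low}
\sup|\partial_v^IK_j\circ v_t|\leq Cj^C(Ct^{1/2})^{j-|I|}.
\end{equation}
Hence \eqref{e:boot} holds strictly, and by continuity it holds up to $t=t_0$. The same estimates give $|K_j\circ v_{t_0}|\leq\mu_j$ for all $j\geq1$. By the maximum principle, $\rho(r-\delta)\geq t_0/2$, as required.

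\smallskip
\emph{Step 3. Approximate solutions.}
Assume \eqref{e:boot}, and suppose that $\Theta=\|K-K_0\|_*>1$. By Proposition \ref{prop:gevrey} the supremum is attained at some $m$, and \eqref{e:low} gives $m\geq t^{-\gamma}/2$. Put
\[
\tau=t(1+\kappa m)^{-s},\quad h=\tau/m,\quad \nu=\tau+m^{-1/2}\leq C\epsilon_0^2,\quad \mu'_j=\mu_j(\tau/t)^j .
\]
The norms of Step 2 do not change if $(t,\mu_j)$ is replaced by $(\tau,\mu'_j)$. We have $\mu'_i\mu'_j\leq\mu'_{i+j}$, and $\mu'_j\leq\min\{1,C\tau/t\}$ for $1\leq j\leq m$. Also, $\mu'_j$ is comparable to $\mu'_m$ for $j=m+O(\sqrt m)$. From now on, series are evaluated at $v_\tau$ and errors in equations are measured in $L^2$.

Splitting a product according to which factor has the smaller degree gives
\[
\|fg\|_*\leq C(|f|_0\|g\|_*+\|f\|_*|g|_0).
\]
Discard the terms of degree greater than $2m$. Then \eqref{e:radial}, Lemma \ref{lem:poly} and the second equation of \eqref{e:bianchi} give, in turn,
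\[
\|K\|_*+\|\omega\|_*\leq C\Theta,\qquad \|\dif_vK\|_*\leq C\Theta/h,\qquad \|L\|_*\leq C\Theta/h .
\]
For $\chi\in C_0^\infty(\R)$ put
\[
f^\chi=\frac{m^{N_1}}{\Theta\mu'_m}\sum_j\chi\Bigl(\frac{j-m}{\sqrt m}\Bigr)f_j .
\]
Only finitely many fixed $\chi$ will occur. By orthogonality, $\|f^\chi\|\leq C\|f\|_*/\Theta$.

Let $\theta_\flat=\sum_{i\leq m/2}\theta_i$. We claim that $(L\theta)^\chi=L^\chi\theta_\flat+O(\sqrt m)$. In the difference, multiplication by $\theta_i$ shifts the argument of $\chi$ by $i/\sqrt m$. So the terms with $1\leq i\leq\sqrt m$ contribute at most
\[
Ch^{-1}m^{-1/2}(\tau/t)|\theta-\theta_0|_1\leq C\sqrt m .
\]
Those with $\sqrt m<i\leq m/2$ contribute at most $Ch^{-1}m^{-N/2}|\theta-\theta_0|_N\leq C\sqrt m$, because $t\leq Cm^s\tau$. Those with $i>m/2$ contribute at most $C|L|_0\|\theta\|_*/\Theta\leq C$ in each of $O(\sqrt m)$ degrees. This proves the claim. By \eqref{e:bianchi} and Taylor's formula for $\chi$,
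\begin{equation}\label{e:window}
\begin{split}
\dif_x(K^\chi)&=L^\chi\theta'_\flat+O(\sqrt m),\\
\dif_v(K^\chi)-m^{-1/2}\dif_v(K^{\chi'})&=L^\chi\theta''_\flat+O(\sqrt m+1/\tau).
\end{split}
\end{equation}

Choose $\psi\in C_0^\infty(U_r)$ with $0\leq\psi\leq1$, equal to $1$ on $U_{r-\delta/2}$, and with derivatives $O(\Lambda)$. Where $\psi\neq1$ we have $|v_t|\leq\rho(r)/2$, so $K^\chi=O(2^{-m/2})$ there. Put
\begin{gather*}
w=w^\chi=\psi K^\chi,\qquad \mathsf L=h\psi L^\chi,\qquad \hat\eta=\eta/(\lambda\Phi),\qquad R=h\psi\,\dif_v(K^\chi)-\hat\eta\otimes w,\\
\vartheta=\theta'_\flat+\theta''_\flat\,\dif_xv_\tau,\qquad \tilde\vartheta=(\theta''_\flat)^{-1}\vartheta .
\end{gather*}
By \eqref{e:coeff} and the bounds for $\mu'_i$, the maps $\vartheta-\iota$, $\tilde\vartheta-\iota$ and $\theta''_\flat-\mathrm{Id}$ are $O(\Lambda\tau)$ in $C^{N_0}(\mathcal X)$. Cutting off outside the support of $\psi$, we extend them in $x$ with the same bounds. Lemma \ref{lem:poly} gives $\|R\|\leq Cm^{-1/2}$. By \eqref{e:window},
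\begin{align}
\mathsf L\theta''_\flat&=\hat\eta\otimes w+R-m^{-1/2}\hat\eta\otimes w^{\chi'}+O(\nu m^{-1/2}),\label{e:L}\\
h\,\dif_xw&=\mathsf L\vartheta+O(\Lambda\tau m^{-1/2}),\label{e:fine}\\
h\,\dif_xw&=\hat\eta\tilde\vartheta\otimes w+R\iota-m^{-1/2}\hat\eta\iota\otimes w^{\chi'}+O(\Lambda\nu m^{-1/2}).\label{e:dx}
\end{align}
Here $\dif_xw$ is the derivative on $\mathcal X$, and \eqref{e:dx} follows from the two preceding equations.

In particular, $h\,\dif_xw=(\lambda\Phi)^{-1}(\alpha+\ii\xi)\otimes w+O(\Lambda\nu)$. Pair this with $\alpha\otimes w$, take real parts and integrate by parts. As $h\leq\nu^2$, we get $\|\alpha\otimes w\|\leq\Lambda\nu$. Also, $c|\mathsf L|\leq|\mathsf L\iota|$ and \eqref{e:L} give $\|(c-|\eta\iota|)_+w\|\leq\Lambda\nu$. Therefore, with $\Xi=\xi/(\lambda\Phi)$,
\begin{equation}\label{e:conc}
\|\Delta w\|+\|(hD-\Xi)w\|\leq\Lambda\nu .
\end{equation}
Apply Lemma \ref{lem:poly} once more, using \eqref{e:conc} for $\chi(y)$ and for $y\chi(y)$. This gives
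\begin{equation}\label{e:R}
\|aR\|\leq\Lambda(\nu/m)^{1/2}\quad\text{if }a=O(\Delta)\text{ and }\|a\|_{C^1}\leq C .
\end{equation}
Finally, if $\chi=1$ on $[-1,1]$, then $\|w\|\geq1/C$ by the choice of $m$. We shall contradict this.

\smallskip
\emph{Step 4. Induction along the brackets.}
Fix a branch and put $u=u^\chi=\Op(\beta)w^\chi$. The operators act in $x$ and are built from $\vartheta$, with $\eta$ and the angles as parameters. For a symbol $a$ of order at most one, Taylor's formula at $\Xi$ and \eqref{e:conc} give
\begin{equation}\label{e:mult}
\Op(a)w=a(x,\Xi)w+O(\Lambda\nu).
\end{equation}
In particular, $u=\beta(x,\Xi)w+O(\Lambda\nu)$. Both \eqref{e:conc} and \eqref{e:mult} also hold for $u$, since $[hD-\Xi,\Op(\beta)]=O(\Lambda h)$. As $\Pi(\vartheta)(\mathsf L\vartheta)=0$, Lemma \ref{lem:basic} and \eqref{e:fine} give
\begin{equation}\label{e:F}
\|P_ju\|+\|F_au\|+\|F_a^*u\|\leq\Lambda\tau m^{-1/2}.
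\end{equation}
We prove by induction on $i$, for each $\chi$, that
\begin{equation}\label{e:induction}
\|q_i(x,\Xi)u\|\leq\Lambda\epsilon_i^2 .
\end{equation}
For $i=0$ this follows from \eqref{e:mult} and \eqref{e:F}. Assume it for $i$, and drop this index from $q,g,Y,\sigma,\epsilon$. Note that $\nu\leq C\epsilon^2$. The chain rule gives
\[
(c_1m)^{-1}\partial_\sigma w=\lambda(\hat\eta\otimes w+R)(\cos\sigma\,\nabla g-\epsilon\sin\sigma\,\bar\eta).
\]
Subtract $\lambda\cos\sigma\,Y\cdot hDw$, computed from \eqref{e:dx}. With
\[
\Gamma=\Phi^{-1}\bigl((g+\ii\,\eta\tilde\vartheta Y)\cos\sigma-\epsilon\sin\sigma\bigr)
\]
we obtain, up to $O(\Lambda\nu m^{-1/2})$,
\begin{multline*}
\bigl((c_1m)^{-1}\partial_\sigma-\lambda\cos\sigma\,Y\cdot hD-\Gamma\bigr)w\\
=\lambda R\bigl(\cos\sigma(\nabla g+\ii\,\iota Y)-\epsilon\sin\sigma\,\bar\eta\bigr)-\ii\lambda m^{-1/2}\cos\sigma\,(\hat\eta\iota Y)w^{\chi'} .
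\end{multline*}
Apply $\Op(\beta)$. The commutators are $O(\Lambda/m)$. The term containing $R$ is $O(\Lambda\epsilon m^{-1/2})$, by \eqref{e:g} and \eqref{e:R}. So is the last term, by \eqref{e:induction} for $\chi'$, because $\hat\eta\iota Y=O(|q(x,\Xi)|+\Delta)$.

Let $T=(c_1m)^{-1}\partial_\sigma-\ii\im\Gamma$, which is skew-symmetric. Let $G$ be the symmetric part of $\lambda\cos\sigma\,Y\cdot hD+\re\Gamma$. We have shown that
\[
\|(T-G)u\|\leq\Lambda\epsilon m^{-1/2}.
\]
By \eqref{e:g}, the function $\re\Gamma+\epsilon\Phi^{-1}\sin\sigma$ and its first derivatives are $O(\Delta+\Lambda\tau)$. Also, $m[T,G]=c_1^{-1}\partial_\sigma G+O(\Lambda\tau)$. So \eqref{e:conc} and \eqref{e:induction} give $\|m[T,G]u\|\leq\Lambda\epsilon$, and hence
\begin{equation}\label{e:G}
\|Gu\|^2\leq\|(T-G)u\|^2+|\langle[T,G]u,u\rangle|\leq\Lambda\epsilon/m .
\end{equation}
The same facts give $Gu=-\epsilon\Phi^{-1}\sin\sigma\,u+O(\Lambda\epsilon^2)$. As $m^{-1/2}\leq C\epsilon^2$, it follows that
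\begin{equation}\label{e:sin}
\|\sin\sigma\,u\|\leq\Lambda\epsilon .
\end{equation}

Let $f=f_a$ be the function for which $q_{i+1}$ is the real or imaginary part of $\{f,q\}$, and let $F=F_a$. Let $\mathsf a$ be the value at $(x,\Xi)$ of the Poisson bracket of the symbols of $F$ and $G$. Then $\ii h^{-1}[F,G]u=\mathsf au+O(\Lambda\nu)$. The commutators of $\mathsf a$ with $F^*$ and $G$ are $O(\Lambda h)$. Since $h=\tau/m$, \eqref{e:F} and \eqref{e:G} give
\[
\|\mathsf au\|^2\leq h^{-1}\bigl(\|Gu\|\,\|F^*\mathsf au\|+\|Fu\|\,\|G\mathsf au\|\bigr)+\Lambda\nu\leq\Lambda\epsilon^{1/2}.
\]
Where $|\xi|\geq c/2$, homogeneity shows that the functions $\xi'(Y(x,\eta))$ and $q(x,\xi')$ have the same differential in $(x,\xi')$ at $\xi'=\Xi$. Thus
\[
\mathsf a=\lambda\cos\sigma\,\{f,q\}(x,\Xi)+O\bigl(\Lambda(|q(x,\Xi)|+\Delta+\epsilon)\bigr).
\]
On the support of $\beta$ we have $|q_{i+1}|\leq|\{f,q\}|$. Together with \eqref{e:sin}, this gives $\|q_{i+1}(x,\Xi)u\|\leq\Lambda\epsilon^{1/4}=\Lambda\epsilon_{i+1}^2$. The induction is complete.

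Since $|q_b|\geq1/C$ on the support of $\beta$, we get $\|\beta(x,\Xi)w\|\leq\Lambda\epsilon_b^2$ for every branch. Also, $\mathsf D(\Xi,\vartheta)w=O(\Lambda\nu)$ by \eqref{e:fine} and \eqref{e:conc}. Where $|\Xi|<c/4$ we have $\Delta\geq c/2$. Hence \eqref{e:branches} bounds $\|w\|$ by the product of $\Lambda$ and a fixed positive power of $t_0$. For large $N_*$ this contradicts $\|w\|\geq1/C$, and \eqref{e:claim} is proved.
\end{proof}

\section{Heaven spaces without real-analyticity}

\begin{thm}\label{thm:main}
A smooth CR quaternionic manifold of any codimension which is concave of finite type has a heaven space, and this is germ unique.
\end{thm}
\begin{proof}
By Proposition \ref{prop:doubling}, $\rho(r-\delta)^{-1}\leq\frac12\rho(r)^{-1}+2\delta^{-N_*}$. Let $\delta_i=1/(4(i+1)^2)$, so that $\sum_{i\geq0}\delta_i<1/2$. Iterating $p$ times gives
\[
\rho(1/2)^{-1}\leq2^{-p}\rho(1)^{-1}+\sum_{i\geq0}2^{1-i}\delta_i^{-N_*}.
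\]
Letting $p\to\infty$, we obtain a lower bound for $\rho(1/2)$ which is independent of $\kappa$. Each $\mu_j$ tends to $1$ as $\kappa\to0$. Hence $|K_j(x,v)|\leq C^j|v|^j$ on $U_{1/2}$, and Theorem \ref{thm:criterion} applies.
\end{proof}

By Example \ref{exm:concave}(2), we obtain the following.

\begin{cor}\label{cor:hyp}
Let $M$ be a smooth CR quaternionic manifold with $l=1$ whose maximal quaternionic distribution $H$ is bracket generating. Suppose that the forms $\mathcal L_J$ are trace-free for Hermitian metrics depending smoothly on $J\in Z$. Then $M$ is realizable. In particular, its twistor space is a real hypersurface of a complex manifold.
\end{cor}

At a single point, a Hermitian form is trace-free for some metric exactly when it is zero or indefinite. We show that this pointwise condition is not enough, and that the bracket condition cannot be omitted.

\begin{prop}\label{prop:sharp}
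There are non-realizable smooth CR quaternionic manifolds with $l=1$ of each of the following kinds:

{\rm (i)} for any $k\geq2$, with all the $\mathcal L_J$ zero;

{\rm (ii)} for any $k\geq3$, with $H$ bracket generating and each $\mathcal L_J$ zero or indefinite.
\end{prop}
\begin{proof}
By the Borel--Ritt theorem there is a function $f$, holomorphic for $\re z>0$ and smooth up to the boundary near $0$, with any prescribed Taylor series $\sum_{j\geq2}a_jz^j$. The harmonic function $V=1+\re f(x_1+\ii x_2)$ defines a Gibbons--Hawking hyper-K\"ahler structure on $\{x_1\geq0\}\subseteq\R^4$, near the origin. Extend it smoothly to an almost hypercomplex structure and take the product $N$ with $\Hq^{k-1}$. Any hypersurface $M=\{x_1=\varphi(w_1,\ldots,w_{k-1})\}$ with $\varphi\geq0$ and $\varphi(0)=0$ is CR quaternionic, and $N$ is a formal heaven space of it.

The metric is Ricci-flat. So, in the Levi-Civita gauge, $j!\,K_j(0,v)$ is the $j$-th covariant derivative of its curvature in the direction $v$. This depends only on $a_2,\ldots,a_{j+2}$. It is a nonconstant affine function of $a_{j+2}$, since the linearized curvature is the Hessian of $V$. We can therefore choose the $a_j$ inductively so that the series diverges. By Theorem \ref{thm:criterion}, $M$ is then not realizable.

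The distribution $H$ is a graph over $\Hq^{k-1}$ and, up to sign, $\dif\xi_J|_H=\dif\dif_J^c\varphi+O(|\dif\varphi|^2)$. The choice $\varphi=0$ gives (i). For (ii), take $\varphi=|w_1|^4(1-|w_2|^2)$ and shrink $M$. Then $|\dif\varphi|^2=O(|w_1|^6)$. Up to a common sign, $\mathcal L_J$ is comparable to $|w_1|^2$ in the $w_1$ directions and to $-|w_1|^4$ in the $w_2$ directions. So it is indefinite for $w_1\neq0$. Along $w_1=0$ all these forms vanish to second order, with nonzero second derivatives along $H$. There the brackets of length four span $TM/H$.
\end{proof}

\appendix
\section{An estimate for polynomials}

Let $\mathcal S\subseteq\E$ be one of the hypersurfaces $\nabla\Phi(\mathbb S)$ of Section 5, with the image of the standard measure of $\mathbb S$. At $v=\nabla\Phi(\eta)$ put $\mathbf n=\eta/\Phi$. Thus $\mathbf n(v)=1$, and $\ker\mathbf n$ is the complex tangent space. For a holomorphic polynomial $f=\sum f_j$ write $\dot f=\sum jf_j$.

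\begin{lem}\label{lem:poly}
If $f$ has degree at most $m$, where $m\geq1$, then $\|\dif f\|\leq Cm\|f\|$ in $L^2(\mathcal S)$. Moreover, for any real function $a$ with $\|a\|_{C^1}\leq1$,
\[
\|a(\dif f-\mathbf n\dot f)\|^2\leq C\bigl(m\|af\|\,\|f\|+\|f\|^2\bigr).
\]
The constants are uniform over these hypersurfaces.
\end{lem}
\begin{proof}
Choose finitely many $(1,0)$-vector fields $W$ spanning $\ker\mathbf n$, with uniformly bounded derivatives. Since $\overline Wf=0$, integration by parts on $\mathcal S$ gives
\[
\|aWf\|^2=\langle a^2[W,\overline W]f,f\rangle+O(\|aWf\|\,\|f\|).
\]
Hence $\|aWf\|^2\leq C(\|\dif f\|\,\|af\|+\|f\|^2)$. By Euler's identity, $\dif f-\mathbf n\dot f$ vanishes on $v$, so it is bounded pointwise by $C\sum|Wf|$. The $f_j$ are orthogonal, so $\|\dot f\|\leq m\|f\|$. Taking $a=1$ gives the first assertion, and the second follows.
\end{proof}

\end{document}
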